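\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=4pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sn}{\mathcal S_{\mathrm n}}
\newcommand{\rs}{\,\|\,}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\quad}
\title{A short proof of the axiomatic characterization\\ of relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo has shown that a non-degenerate divergence on the normal states of
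von Neumann algebras is a multiple of Araki relative entropy if it is
monotone, additive, superadditive and separately lower semicontinuous.
We give a short proof of this theorem in its full generality. We compare
any two divergences satisfying the axioms directly, using the Jordan
decomposition, the GNS construction and one explicit contraction on a
tensor power of a Hilbert space. No form of Stein's lemma or of
asymptotic equipartition is used. Modular theory is needed only for the
classical facts that Araki's entropy satisfies the axioms and is
positive on distinct states.
\end{abstract}

\section*{Introduction}

The relative entropy of two density matrices is
\[
 S(\rho\rs\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma).
\]
This quantity goes back to Umegaki \cite{Umegaki}. Araki
\cite{Araki76,Araki77} defined it for normal states of any von Neumann
algebra by means of the relative modular operator.

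For matrix algebras there are several axiomatic descriptions of $S$.
That of Petz \cite{Petz} is based on conditional expectations. Matsumoto
\cite{Matsumoto} uses monotonicity, additivity and an asymptotic
continuity condition, and Wilming--Gallego--Eisert \cite{WGE} derive this
last condition from ordinary continuity and superadditivity. Recently
Longo \cite{Longo} proved a characterization of the latter kind for all
normal states of all von Neumann algebras. It is Theorem~\ref{thm:main}
below.

The proofs in \cite{Matsumoto,WGE,Longo} rest on Stein's lemma and
related estimates, which identify $S(\varphi\rs\psi)$ as an exponential
rate attached to the pairs $(\varphi^{\otimes n},\psi^{\otimes n})$. For
von Neumann algebras these estimates are due to Pautrat--Wang \cite{PW}
and Fawzi--Gao--Rahaman \cite{FGR}. Longo derives them for dominated
pairs from Haagerup $L^p$ spaces, a Chernoff inequality and moment bounds
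for the modular operator. Gao \cite{Gao} obtains Stein's lemma from the
Chernoff inequality and an integral representation of $S$.

Here we show that the rate need not be computed. Either the tensor powers
can be separated almost perfectly at a given rate, or they cannot. In the
first case every divergence satisfying the axioms is bounded below by
that rate. Our main point is that in the second case every such
divergence is bounded above by it. Superadditivity involves only
marginals, so for the upper bound it is enough to find a suitably
dominated state most of whose marginals are near $\varphi$. This state
does not have to be near $\varphi^{\otimes n}$, and a one-line formula
produces it. Since $S$ is one of the divergences concerned, the theorem
follows. There is no reduction to dominated pairs or to $\sigma$-finite
algebras, and no limit theorem of probability is used.

Several ingredients are borrowed. The two-outcome maps of
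Lemma~\ref{lem:map} and the comparison through rational ratios are as in
\cite{Matsumoto}; such maps also appear in \cite{Longo}. The passage to
marginals comes from \cite{WGE,Longo}, and the use of the mixtures
$(1-q)\psi+q\varphi$ from \cite{Longo}. Lemma~\ref{lem:vector} is a
vector form of a lemma of Datta--Renner \cite{DR}; compare
\cite[Lemma~A.2]{Longo}. The idea of improving a vector that has
non-vanishing overlap with a tensor power is due to Brand\~ao--Plenio
\cite{BP}; see also \cite{MSR}. The contraction that does this in
Proposition~\ref{prop:damp} is a Hilbert space counterpart of randomly
replacing tensor factors by $\varphi$. Such noise underlies the strong
converses of Liu--van Handel--Verd\'u \cite{LHV} and
Beigi--Datta--Rouz\'e \cite{BDR}, and the blurring method of Lami
\cite{Lami}. What we add is the elementary
Proposition~\ref{prop:damp} and its use in place of the asymptotic
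theorems.

Section~1 states the theorem and Sections~2--4 prove it. Section~5
comments on the other formulations in \cite{Longo}.

\section{Setting, statement, and outline}

\subsection{States and divergences}
We write $\Sn(M)$ for the set of normal states of a von Neumann algebra
$M$, with the distance given by the norm of $M_*$. Tensor products are
spatial, and UCP means unital completely positive. On $\C^2$ we single
out the states $\delta=(1,0)$ and $u=(\frac12,\frac12)$.

A \emph{divergence} $D$ assigns a value $D(\varphi\rs\psi)\in[0,+\infty]$
to every pair $\varphi,\psi\in\Sn(M)$, for every von Neumann algebra $M$.
It is \emph{non-degenerate} if at least one of its values is neither $0$
nor $+\infty$. We call $D$ \emph{admissible} if it has the following
properties.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item \textbf{Monotonicity.} If $\Phi:N\to M$ is a normal UCP map and
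$\varphi,\psi\in\Sn(M)$, then
\[
 D(\varphi\circ\Phi\rs\psi\circ\Phi)\leq D(\varphi\rs\psi).
\]
\item \textbf{Additivity.} If $\varphi_i,\psi_i\in\Sn(M_i)$, then
\[
 D(\varphi_1\otimes\varphi_2\rs\psi_1\otimes\psi_2)
 =D(\varphi_1\rs\psi_1)+D(\varphi_2\rs\psi_2).
\]
\item \textbf{Superadditivity.} If $\omega\in\Sn(M_1\otimes M_2)$ has
marginals $\omega_1,\omega_2$, and $\psi_i\in\Sn(M_i)$, then
\[
 D(\omega\rs\psi_1\otimes\psi_2)
 \geq D(\omega_1\rs\psi_1)+D(\omega_2\rs\psi_2).
\]
\item \textbf{Lower semicontinuity.} The functions $D(\,\cdot\rs\psi)$
and $D(\varphi\rs\cdot\,)$ are norm lower semicontinuous on $\Sn(M)$.
\end{enumerate}
By (A1), an admissible divergence is invariant under isomorphisms, so the
bracketing of tensor products is immaterial. We put
\[
 b_D=D(\delta\rs u)\in[0,+\infty].
\]

\subsection{The characterization}
Let $S$ denote Araki relative entropy, with natural logarithms, so that
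$b_S=\log2$.

\begin{theorem}[Longo {\cite[Theorem~1.1]{Longo}}]\label{thm:main}
If $D$ is a non-degenerate admissible divergence, then $0<b_D<\infty$ and
\[
 D(\varphi\rs\psi)=\frac{b_D}{\log2}\,S(\varphi\rs\psi)
\]
for all normal states $\varphi,\psi$ of every von Neumann algebra.
Conversely, $\lambda S$ is non-degenerate and admissible whenever
$0<\lambda<\infty$.
\end{theorem}

\subsection{Outline of the argument}
Section~2 draws two inequalities from the axioms. Section~3 constructs
the state needed for the upper bound and involves no divergence.
Section~4 combines these into an alternative that holds for all
admissible divergences at once, and applies it to $D$ and $S$. The facts
about $S$ that we quote are listed in Section~\ref{sec:araki}.

\section{Two elementary consequences of the axioms}

In this section $D$ is admissible. For $\eps>0$ put
\[
 D^\eps(\varphi\rs\psi)
 =\inf\{D(\chi\rs\psi):\chi\in\Sn(M),\ \|\chi-\varphi\|\leq\eps\}.
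\]
Lower semicontinuity in the first variable says that
\begin{equation}\label{eq:lsc}
 D^\eps(\varphi\rs\psi)\uparrow D(\varphi\rs\psi)
 \qquad\text{as }\eps\downarrow0.
\end{equation}

\begin{lemma}[Counting marginals]\label{lem:count}
If at least $k\geq1$ of the marginals $\omega_1,\dots,\omega_n$ of
$\omega\in\Sn(M^{\otimes n})$ lie within distance $\eps$ of $\varphi$,
then $D(\omega\rs\psi^{\otimes n})\geq kD^\eps(\varphi\rs\psi)$.
\end{lemma}
\begin{proof}
Repeated use of (A3) gives
$D(\omega\rs\psi^{\otimes n})\geq\sum_iD(\omega_i\rs\psi)$, and all terms
are nonnegative.
\end{proof}

\begin{lemma}[Two-outcome maps]\label{lem:map}
Let $\varphi,\psi\in\Sn(M)$ and $\omega,\chi\in\Sn(N)$. Suppose that
$Q\in M$ satisfies $0\leq Q\leq1$, $\psi(Q)<1$ and
$\psi(Q)\,\omega\leq\chi$. Then there is $\omega'\in\Sn(N)$ with
\[
 \|\omega'-\omega\|\leq2(1-\varphi(Q)),\qquad
 D(\omega'\rs\chi)\leq D(\varphi\rs\psi).
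\]
In particular, for every integer $m\geq1$,
\begin{equation}\label{eq:order}
 \omega\leq2^m\chi\quad\Longrightarrow\quad D(\omega\rs\chi)\leq mb_D.
\end{equation}
\end{lemma}
\begin{proof}
The functional $\tau=(\chi-\psi(Q)\omega)/(1-\psi(Q))$ is a normal state.
The normal UCP map
\[
 \Phi:N\to M,\qquad \Phi(y)=\omega(y)Q+\tau(y)(1-Q),
\]
satisfies $\psi\circ\Phi=\chi$. Take $\omega'=\varphi\circ\Phi$. Then
$\omega'-\omega=(1-\varphi(Q))(\tau-\omega)$, and (A1) applies.

For \eqref{eq:order}, let
$(\varphi,\psi)=(\delta^{\otimes m},u^{\otimes m})$ and let $Q$ be the
support of $\delta^{\otimes m}$. Then $\psi(Q)=2^{-m}$ and
$\varphi(Q)=1$, so $\omega'=\omega$. Finally $D(\varphi\rs\psi)=mb_D$ by
(A2).
\end{proof}

\section{A dominated state with nearly correct marginals}

\begin{lemma}[Splitting a vector]\label{lem:vector}
Let $M\subseteq B(H)$ and $\xi\in H$. Let $\alpha,\gamma$ be positive
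functionals on $M$ with $\langle\xi,x\xi\rangle\leq\alpha(x)+\gamma(x)$
for all $x\geq0$ in $M$. Then there is $\eta\in H$ such that
\[
 \langle\eta,x\eta\rangle\leq\alpha(x)\quad(x\geq0),\qquad
 \|\xi-\eta\|^2\leq\gamma(1).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the direct sum of the GNS representations of $\alpha$ and
$\gamma$, and let $a$ and $g$ be the cyclic vectors of the two summands.
Since $\|x\xi\|^2\leq(\alpha+\gamma)(x^*x)=\|\pi(x)(a+g)\|^2$, the rule
\[
 V\pi(x)(a+g)=x\xi\qquad(x\in M)
\]
defines a contraction from the closure of $\pi(M)(a+g)$ to $H$. Let $V$
be zero on the orthogonal complement. Both subspaces are invariant under
$\pi(M)$, so $V\pi(x)=xV$. Put $\eta=Va$. Then
$\|x\eta\|^2\leq\|\pi(x)a\|^2=\alpha(x^*x)$ and
$\|\xi-\eta\|^2=\|Vg\|^2\leq\gamma(1)$.
\end{proof}

For $\varphi,\psi\in\Sn(M)$ and $0<q<1$ we write
\[
 \psi_q=(1-q)\psi+q\varphi.
\]
In the next statement $\gamma(1)$ need not be small, and the last bound
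does not depend on $n$.

\begin{proposition}[Damping]\label{prop:damp}
Let $t>0$ and $0<c\leq1$. Suppose that
$\varphi^{\otimes n}\leq t\,\psi^{\otimes n}+\gamma$, where $\gamma$ is a
positive functional with $\gamma(1)\leq(1-c)^2$. Then for every $0<q<1$
there is $\omega\in\Sn(M^{\otimes n})$ such that
\begin{equation}\label{eq:damp}
 \omega\leq\frac{t}{c^2}\,\psi_q^{\otimes n},\qquad
 \sum_{i=1}^n\|\omega_i-\varphi\|^2\leq\frac{64}{qc^2}.
\end{equation}
\end{proposition}
\begin{proof}
\step{Step 1: define the state.}
Represent $M$ faithfully and normally on a Hilbert space $H$ in which
$\varphi$ is given by a unit vector $\xi$. For instance, add the GNS
representation of $\varphi$ to any faithful normal representation.
Lemma~\ref{lem:vector}, applied to $M^{\otimes n}$ and $\xi^{\otimes n}$,
gives $\eta\in H^{\otimes n}$ with
\[
 \langle\eta,x\eta\rangle\leq t\,\psi^{\otimes n}(x)\quad(x\geq0),\qquad
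 \|\xi^{\otimes n}-\eta\|\leq1-c.
\]
Hence $\|\eta\|\leq2$ and $|\langle\xi^{\otimes n},\eta\rangle|\geq c$.
Let $P_i\in B(H^{\otimes n})$ be the projection onto $\C\xi$ in the $i$th
factor, and set
\[
 T=\prod_{i=1}^n\bigl((1-q)1+qP_i\bigr).
\]
This operator is self-adjoint and fixes $\xi^{\otimes n}$, so
$\|T\eta\|\geq|\langle\xi^{\otimes n},T\eta\rangle|\geq c$. Let $\omega$
be the state of $M^{\otimes n}$ given by the unit vector
$\zeta=T\eta/\|T\eta\|$.

\step{Step 2: prove the order bound.}
Expanding the product writes $T$ as a convex combination of projections:
\[
 T=\sum_{I\subseteq\{1,\dots,n\}}w_IP_I,\qquad
 P_I=\prod_{i\in I}P_i,\qquad w_I=q^{|I|}(1-q)^{n-|I|}.
\]
Let $E_I$ be the normal UCP map of $M^{\otimes n}$ that acts as
$y\mapsto\varphi(y)1$ on the factors in $I$ and as the identity on the
others. Then $P_IxP_I=P_IE_I(x)=E_I(x)P_I$; this is clear for elementary
tensors and extends by linearity and normality. For $x\geq0$ it follows
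that $P_IxP_I\leq E_I(x)$. As $v\mapsto\langle v,xv\rangle$ is convex,
\[
 \langle T\eta,xT\eta\rangle
 \leq\sum_Iw_I\langle\eta,E_I(x)\eta\rangle
 \leq t\sum_Iw_I\,\psi^{\otimes n}(E_I(x))
 =t\,\psi_q^{\otimes n}(x).
\]
The last equality is the expansion of $((1-q)\psi+q\varphi)^{\otimes n}$.
Dividing by $\|T\eta\|^2\geq c^2$ gives the first part of
\eqref{eq:damp}.

\step{Step 3: estimate the marginals.}
The operator $L=\sum_i(1-P_i)$ has spectrum in $\{0,1,\dots,n\}$, and
$T=(1-q)^L$. Since $k(1-q)^{2k}\leq\sum_{0\leq j<k}(1-q)^j\leq1/q$, we
have $\|TLT\|\leq1/q$. Therefore
\[
 \sum_{i=1}^n\|(1-P_i)\zeta\|^2
 =\frac{\langle\eta,TLT\eta\rangle}{\|T\eta\|^2}\leq\frac4{qc^2}.
\]
Given $x\in M$ with $\|x\|\leq1$, let $y$ be $x-\varphi(x)1$ acting in
the $i$th factor. Then $\|y\|\leq2$ and $P_iyP_i=0$, so
\[
 |\omega_i(x)-\varphi(x)|
 =\bigl|\langle(1-P_i)\zeta,y\zeta\rangle
       +\langle P_i\zeta,y(1-P_i)\zeta\rangle\bigr|
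 \leq4\|(1-P_i)\zeta\|.
\]
Take the supremum over $x$, square, and sum over $i$.
\end{proof}

\section{Proof of the characterization}

\subsection{An alternative common to all admissible divergences}

\begin{proposition}\label{prop:alt}
Let $\varphi,\psi\in\Sn(M)$ and let $m\geq1$ be an integer. At least one
of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D(\varphi\rs\psi)\geq mb_D$ for every admissible $D$;
\item $D(\varphi\rs\psi)\leq mb_D$ for every admissible $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $f_n=\varphi^{\otimes n}-2^{mn}\psi^{\otimes n}$ and
\[
 \kappa=\sup\{f_n(Q):n\geq1,\ Q\in M^{\otimes n},\ 0\leq Q\leq1\}.
\]
This number lies in $[0,1]$ and does not depend on any divergence. Let
$D$ be admissible and let $0<\eps<1$.

\step{Case 1: $\kappa=1$ implies \textup{(i)}.}
Choose $n$ and $Q$ with $f_n(Q)>1-\eps/2$. Then
$\varphi^{\otimes n}(Q)>1-\eps/2$ and $\psi^{\otimes n}(Q)<2^{-mn}$, so
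$\psi^{\otimes n}(Q)\,\delta^{\otimes mn}\leq u^{\otimes mn}$.
Lemma~\ref{lem:map} gives a state $\omega'$ within $\eps$ of
$\delta^{\otimes mn}$ such that
$D(\omega'\rs u^{\otimes mn})\leq
D(\varphi^{\otimes n}\rs\psi^{\otimes n})$.
All $mn$ marginals of $\omega'$ are within $\eps$ of $\delta$. By
Lemma~\ref{lem:count} and (A2),
\[
 mn\,D^\eps(\delta\rs u)\leq D(\omega'\rs u^{\otimes mn})
 \leq nD(\varphi\rs\psi).
\]
Cancel $n$ and use \eqref{eq:lsc}.

\step{Case 2: $\kappa<1$ implies \textup{(ii)}.}
We may assume $b_D<\infty$. Let $\gamma_n$ be the positive part in the
Jordan decomposition of $f_n$. Then
\begin{equation}\label{eq:jordan}
 f_n\leq\gamma_n,\qquad
 \gamma_n(1)=\sup_{0\leq Q\leq1}f_n(Q)\leq\kappa.
\end{equation}
Thus Proposition~\ref{prop:damp} applies for every $n$, with $t=2^{mn}$
and $c=1-\sqrt\kappa$. Fix $0<q<1$, and choose positive integers $l$ and
$K$, independent of $n$, with $2^l\geq c^{-2}$ and
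$K\geq64/(qc^2\eps^2)$. The state $\omega$ in \eqref{eq:damp} satisfies
$\omega\leq2^{mn+l}\psi_q^{\otimes n}$, and at most $K$ of its marginals
are farther than $\eps$ from $\varphi$. For $n>K$,
Lemma~\ref{lem:count} and \eqref{eq:order} give
\[
 (n-K)\,D^\eps(\varphi\rs\psi_q)\leq D(\omega\rs\psi_q^{\otimes n})
 \leq(mn+l)\,b_D.
\]
Letting $n\to\infty$ and then $\eps\downarrow0$, we obtain
$D(\varphi\rs\psi_q)\leq mb_D$. Since $\|\psi_q-\psi\|\leq2q$, lower
semicontinuity in the second variable yields
$D(\varphi\rs\psi)\leq mb_D$.
\end{proof}

\subsection{Araki relative entropy is admissible}\label{sec:araki}
We quote the following classical facts from
\cite{Araki76,Araki77,Uhlmann} and \cite[Chapter~5]{OP}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is a divergence satisfying (A1), (A2) and (A4), and
$S(\delta\rs u)=\log2$.
\item $S(\varphi\rs\psi)>0$ if $\varphi\neq\psi$.
\item Let $e$ be the support of $\psi$. If $\varphi(e)<1$, then
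$S(\varphi\rs\psi)=+\infty$. If $\varphi(e)=1$, then $S(\varphi\rs\psi)$
is unchanged when both states are restricted to $eMe$.
\item If $\psi_i\in\Sn(M_i)$ are faithful and
$\omega\in\Sn(M_1\otimes M_2)$, then
\[
 S(\omega\rs\psi_1\otimes\psi_2)
 =S(\omega_1\rs\psi_1)+S(\omega\rs\omega_1\otimes\psi_2).
\]
This is the conditional-expectation identity \cite[Theorem~5.15]{OP} for
$\operatorname{id}\otimes\psi_2$.
\end{enumerate}
Superadditivity of $S$ is also classical, and follows as in
\cite[Section~4.5]{Longo}. For faithful $\psi_i$, restrict the states in
the last term of (d) to $1\otimes M_2$ and use (A1). In general, let
$e_i$ be the support of $\psi_i$. If $\omega(e_1\otimes e_2)<1$, the left
side of (A3) is infinite. Otherwise (c) reduces (A3) to the faithful case
on the algebras $e_iM_ie_i$.

So $S$ is admissible and non-degenerate. The same is then true of
$\lambda S$ for $0<\lambda<\infty$, which is the converse part of
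Theorem~\ref{thm:main}.

\subsection{End of the proof}
Let $D$ be non-degenerate and admissible, and write $b=b_D$. For a pair
$\varphi,\psi\in\Sn(M)$ put
\[
 d=D(\varphi\rs\psi),\qquad s=S(\varphi\rs\psi)/\log2.
\]

\step{Step 1: compare $D$ with $S$.}
Let $r=m/k$ with positive integers $m,k$. Apply
Proposition~\ref{prop:alt} to $m$ and the pair
$(\varphi^{\otimes k},\psi^{\otimes k})$, on which $D$ and $S$ take the
values $kd$ and $ks\log2$. If $r<s$, then $S$ violates (ii), so (i)
holds. If $r>s$, then $S$ violates (i), so (ii) holds. Hence, for every
rational $r>0$,
\begin{equation}\label{eq:cut}
 r<s\ \Longrightarrow\ rb\leq d,\qquad\qquad
 r>s\ \Longrightarrow\ d\leq rb.
\end{equation}

\step{Step 2: $b$ is positive.}
Suppose $b=0$. For any pair and $q=2^{-m}$ we have
$\varphi\leq2^m\psi_q$, so $D(\varphi\rs\psi_q)=0$ by \eqref{eq:order}.
Letting $m\to\infty$ and using (A4) shows that $D$ vanishes identically,
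contrary to non-degeneracy.

\step{Step 3: $b$ is finite.}
Take a pair with $0<d<\infty$. If $\varphi=\psi$, then (A1) for the map
$z\mapsto(\varphi\otimes\varphi)(z)1$ from $M\otimes M$ to $M$, together
with (A2), gives $2d\leq d$. This is impossible. So $\varphi\neq\psi$,
and $s>0$ by (b). For a rational $r$ with $0<r<s$, \eqref{eq:cut} gives
$rb\leq d<\infty$.

\step{Step 4: conclude.}
Now let the pair be arbitrary. As $0<b<\infty$, letting $r$ tend to $s$
in \eqref{eq:cut} gives $d=bs$. For $s=0$ only the second implication is
needed, and for $s=+\infty$ only the first. Theorem~\ref{thm:main} is
proved.\qed

\begin{remark}[Separating operators]
Case~2, applied to $D=S$, shows that $S(\varphi\rs\psi)>m\log2$ forces
$\kappa=1$. For each $\eps>0$ there are then $n$ and $0\leq Q\leq1$ with
$\varphi^{\otimes n}(Q)>1-\eps$ and $\psi^{\otimes n}(Q)<2^{-mn}$. The
existence of such operators, an input to the earlier proofs, is here a
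consequence of the axioms.
\end{remark}

\section{The other formulations}

In \cite[Theorem~5.1]{Longo}, (A2) and (A3) are replaced by a
conditional-expectation identity. That result is deduced there from
Theorem~\ref{thm:main} by a short algebraic argument, which is
unaffected by our change of proof.

In \cite[Theorem~6.1]{Longo} the axioms are imposed on all states and UCP
maps of unital C*-algebras, with the minimal tensor product. Our
uniqueness argument applies in that setting once the word ``normal'' is
deleted. Indeed, \eqref{eq:jordan} holds for hermitian functionals on any
unital C*-algebra. A faithful representation on $H$ induces a faithful
representation of the minimal tensor power on $H^{\otimes n}$, and the
identity $P_IxP_I=P_IE_I(x)$ extends from elementary tensors by linearity
and norm continuity. The required properties of $S$, namely
admissibility and (b), are inherited from the biduals; for admissibility
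see \cite[Section~6.3, Step~5]{Longo}. No estimate has to be transferred
from the bidual by Kaplansky density.

\begin{thebibliography}{99}
\small
\bibitem{Araki76} H.~Araki, \emph{Relative entropy of states of von
Neumann algebras}, Publ. Res. Inst. Math. Sci. \textbf{11} (1976),
809--833.

\bibitem{Araki77} H.~Araki, \emph{Relative entropy for states of von
Neumann algebras II}, Publ. Res. Inst. Math. Sci. \textbf{13} (1977),
173--192.

\bibitem{BDR} S.~Beigi, N.~Datta, C.~Rouz\'e, \emph{Quantum reverse
hypercontractivity: its tensorization and application to strong
converses}, Comm. Math. Phys. \textbf{376} (2020), 753--794.

\bibitem{BP} F.~G.~S.~L.~Brand\~ao, M.~B.~Plenio, \emph{A generalization
of quantum Stein's lemma}, Comm. Math. Phys. \textbf{295} (2010),
791--828.

\bibitem{DR} N.~Datta, R.~Renner, \emph{Smooth entropies and the quantum
information spectrum}, IEEE Trans. Inform. Theory \textbf{55} (2009),
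2807--2815.

\bibitem{FGR} O.~Fawzi, L.~Gao, M.~Rahaman, \emph{Asymptotic
equipartition theorems in von Neumann algebras}, arXiv:2212.14700.

\bibitem{Gao} L.~Gao, \emph{A generalized quantum Stein lemma on von
Neumann algebras}, arXiv:2610.02134.

\bibitem{Lami} L.~Lami, \emph{A solution of the generalised quantum
Stein's lemma}, arXiv:2408.06410.

\bibitem{LHV} J.~Liu, R.~van Handel, S.~Verd\'u, \emph{Second-order
converses via reverse hypercontractivity}, Math. Stat. Learn. \textbf{2}
(2019), 103--163.

\bibitem{Longo} R.~Longo, \emph{Axioms for relative entropy},
arXiv:2611.21549.

\bibitem{Matsumoto} K.~Matsumoto, \emph{Reverse test and
characterization of quantum relative entropy}, arXiv:1010.1030.

\bibitem{MSR} G.~Mazzola, D.~Sutter, R.~Renner, \emph{Robust generalized
quantum Stein's lemma}, arXiv:2605.16500.

\bibitem{OP} M.~Ohya, D.~Petz, \emph{Quantum Entropy and Its Use},
Springer, Berlin, 1993.

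\bibitem{PW} Y.~Pautrat, S.~Wang, \emph{Ke Li's lemma for quantum
hypothesis testing in general von Neumann algebras}, Ann. Henri
Poincar\'e \textbf{24} (2023), 2323--2339.

\bibitem{Petz} D.~Petz, \emph{Characterization of the relative entropy
of states of matrix algebras}, Acta Math. Hungar. \textbf{59} (1992),
449--455.

\bibitem{Uhlmann} A.~Uhlmann, \emph{Relative entropy and the
Wigner--Yanase--Dyson--Lieb concavity in an interpolation theory}, Comm.
Math. Phys. \textbf{54} (1977), 21--32.

\bibitem{Umegaki} H.~Umegaki, \emph{Conditional expectation in an
operator algebra, IV (entropy and information)}, K\=odai Math. Sem. Rep.
\textbf{14} (1962), 59--85.

\bibitem{WGE} H.~Wilming, R.~Gallego, J.~Eisert, \emph{Axiomatic
characterization of the quantum relative entropy and free energy},
Entropy \textbf{19} (2017), 241.
\end{thebibliography}

\end{document}
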